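\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Homogeneous spaces of open quantum subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

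\begin{abstract}
We determine the relation between openness of a closed quantum subgroup $\HH$ of a locally compact quantum group $\G$ and discreteness of $\G/\HH$, which was previously known under regularity assumptions. Discreteness always implies openness, and one finite dimensional summand of $L^\infty(\G/\HH)$ is enough. The converse is false: we construct an open quantum subgroup with $L^\infty(\G/\HH)\cong\C\oplus\prod_{n\geq1}B(\ell^2)$. We also characterize openness in terms of $L^\infty(\G/\HH)$ and its scaling group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally compact quantum group $\G$ is given by a von Neumann algebra $L^\infty(\G)$ with a coassociative coproduct
$$\Delta:L^\infty(\G)\to L^\infty(\G)\otimes L^\infty(\G)$$
and with left and right invariant weights~\cite{KV1,KV2}. When the algebra is commutative, $\G$ is a locally compact group. No topology appears in the definition, so topological notions have to be expressed through operator algebras.

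A closed quantum subgroup $\HH$ of $\G$ is an inclusion $L^\infty(\widehat\HH)\subseteq L^\infty(\widehat\G)$ of the dual algebras which respects the coproducts. It is open if it comes from a normal surjection $L^\infty(\G)\to L^\infty(\HH)$, the analogue of restricting measurable functions to $\HH$. The homogeneous space $\G/\HH$ is described by the algebra $L^\infty(\G/\HH)$ of right $\HH$-invariant elements of $L^\infty(\G)$. It is called discrete if this algebra is a direct product of matrix algebras.

A closed subgroup $H$ of a locally compact group $G$ is open exactly when $G/H$ is discrete. Does the same hold for quantum groups? Kalantar, Kasprzak and Skalski, who introduced open quantum subgroups, took up this problem in~\cite[Section 6]{KKS} and proved the equivalence under technical hypotheses. Both of their implications assume that $\G$ is regular, and they left the general case undecided. Regularity holds for classical, compact and discrete quantum groups, but it fails for the quantum $E(2)$ group~\cite{Baaj} and for the examples of~\cite{BSV}.

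Later work gave further evidence that an atom of the homogeneous space should force openness. Kasprzak and Khosravi characterized the coideals which come from open quantum subgroups~\cite[Section 7]{KK}, and Kasprzak obtained a group-like projection from a one dimensional summand of a coideal~\cite[Section 4]{Kas}. For compact $\G$, De Commer, Kasprzak, Skalski and So{\l}tan showed that an algebra with an ergodic action and a finite dimensional summand is finite dimensional~\cite[Theorem 3.4]{DKSS}.

We decide both implications for all locally compact quantum groups. Our main result is that one of them fails, and that it can fail at every point of $\G/\HH$ except the base point.

\begin{theorem}\label{main}
There is a locally compact quantum group $\G$, with $L^2(\G)$ separable, and an open quantum subgroup $\HH$ of $\G$ such that
$$L^\infty(\G/\HH)\cong\C\oplus\prod_{n=1}^\infty B(\ell^2).$$
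In particular, $\G/\HH$ is not discrete.
\end{theorem}

One cannot repair the classical statement just by allowing arbitrary type I factors. Indeed $L^\infty(SU_q(2)/\mathbb T)$ is a type I factor, and $\mathbb T$ is not open in $SU_q(2)$. The missing information is carried by the scaling group $\tau$ of $\G$. Call a direct summand $B(K)$ of $L^\infty(\G/\HH)$ a Gibbs block if $\tau_t$ acts on it by $x\mapsto\rho^{-it}x\rho^{it}$ for an injective positive trace class operator $\rho$ on $K$.

\begin{theorem}\label{characterization}
Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\G$. The following are equivalent.
\begin{enumerate}
\item $\HH$ is open.
\item $L^\infty(\G/\HH)$ is a direct product of Gibbs blocks.
\item $L^\infty(\G/\HH)$ has at least one Gibbs block.
\end{enumerate}
\end{theorem}

Every summand which is a matrix algebra is a Gibbs block. So the other classical implication holds with no hypothesis on $\G$.

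\begin{corollary}\label{discrete implies open}
If $L^\infty(\G/\HH)$ has a nonzero finite dimensional direct summand, in particular if $\G/\HH$ is discrete, then $\HH$ is open.
\end{corollary}

For Theorem~\ref{characterization} we study the projection $\Delta(P)$, where $P$ is the support of $\HH$, and read the vectors in its range as Hilbert--Schmidt operators. The starting point is the separability identity for $\Delta(P)$, which is familiar in the algebraic theory of group-like projections~\cite{LVD,CKS}. For Theorem~\ref{main} we rely on De Commer's discovery that a cocycle twist of a compact quantum group can be noncompact, and that the corresponding projective representations are then infinite dimensional~\cite{DC1,DC2,DC3}. We apply such a twist to a free product, and use freeness to show that every block other than the base point carries one of these projective representations.

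Section 2 fixes notation and states the results that we quote. In section 3 we work with coideals. We obtain their block decomposition from a group-like projection (Theorem~\ref{blocks}), recover the projection from a single block (Theorem~\ref{one block}), and deduce Theorem~\ref{characterization}. We also show that $\G/\HH$ is discrete whenever the open subgroup $\HH$ is regular (Proposition~\ref{finite blocks}). Section 4 contains the construction and the proof of Theorem~\ref{main}.

\section{Preliminaries}

Our conventions for locally compact quantum groups are those of~\cite{KV1,KV2}. Between von Neumann algebras, $\otimes$ is the von Neumann tensor product, and ``weakly'' refers to the $\sigma$-weak topology. We write $[\,\cdot\,]$ for the norm closed linear span, $\cK(K)$ for the compact operators on a Hilbert space $K$, and $\Sigma$ and $\chi$ for the flips of Hilbert spaces and of algebras. Inner products are linear in the first variable, and $\theta_{\eta,\xi}=\langle\,\cdot\,,\xi\rangle\eta$.

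Let $\G$ be a locally compact quantum group. Put $M=L^\infty(\G)$ and $\hM=L^\infty(\widehat\G)$. Both algebras act on $L^2=L^2(\G)$, and $M\cap\hM'=\C$. The left and right regular representations $W\in M\otimes\hM$ and $V\in\hM'\otimes M$ satisfy
\begin{gather*}
\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*,\qquad \hD(y)=\chi(W(y\otimes1)W^*),\\
(\Delta\otimes\id)W=W_{13}W_{23},\quad(\id\otimes\hD)W=W_{13}W_{12},\quad(\id\otimes\Delta)V=V_{12}V_{13}.
\end{gather*}
The slices $(\id\otimes\omega)W$ and $(\omega\otimes\id)W$ by normal functionals have as norm closures the weakly dense $C^*$-subalgebras $C_0(\G)\subseteq M$ and $C_0(\widehat\G)\subseteq\hM$. The unitary $W$ is a multiplier of $C_0(\G)\otimes_{\min}C_0(\widehat\G)$, and $V$ is a multiplier of $\cK(L^2)\otimes_{\min}C_0(\G)$. For $\omega\in M_*$ the map $(\omega\otimes\id)\Delta$ preserves $C_0(\G)$. The quantum group $\G$ is \textbf{compact} if $1\in C_0(\G)$.

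Let $\hn$ and $\hJ$ be the modular operator and the modular conjugation of the dual left Haar weight. The \textbf{scaling group} and the \textbf{unitary antipode} are
$$\tau_t(x)=\hn^{it}x\hn^{-it},\qquad R(x)=\hJ x^*\hJ .$$
They commute, $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$ and $\Delta R=\chi(R\otimes R)\Delta$. The \textbf{antipode} $S=R\tau_{-i/2}$ is antimultiplicative on its domain $D(S)$, and for every normal functional $\omega$,
\begin{equation}\label{antipode}
S((\id\otimes\omega)W)=(\id\otimes\omega)(W^*),\qquad S((\omega\otimes\id)V)=(\omega\otimes\id)(V^*).
\end{equation}

The space $[C_0(\G)C_0(\widehat\G)]$ is a $C^*$-algebra acting irreducibly on $L^2$. One calls $\G$ \textbf{regular} if it equals $\cK(L^2)$, and \textbf{semi-regular} if it contains $\cK(L^2)$. Regularity is equivalent to the compactness of all slices $(\id\otimes\omega)(\Sigma W)$; see~\cite{BSV}.

\begin{definition}[see~\cite{DawsKSS}]
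A \textbf{closed quantum subgroup} $\HH$ of $\G$, in the sense of Vaes, is given by a von Neumann subalgebra $Q\subseteq\hM$ such that $\hD(Q)\subseteq Q\otimes Q$ and $(Q,\hD|_Q)$ is a locally compact quantum group, namely $\widehat\HH$. The algebra of the \textbf{homogeneous space} is
$$L^\infty(\G/\HH)=M\cap(\hJ Q\hJ)'=R(M\cap Q').$$
\end{definition}

A \textbf{left coideal} is a unital von Neumann subalgebra $N\subseteq M$ with $\Delta(N)\subseteq M\otimes N$. The algebra $N=L^\infty(\G/\HH)$ is a $\tau$-invariant left coideal. It determines $\HH$, because the co-duality theorem~\cite[Section 3]{KS} gives
\begin{equation}\label{coduality}
Q=\hM\cap R(N)'.
\end{equation}

\begin{definition}[Definition 2.2 in~\cite{KKS}]
A locally compact quantum group $\HH$ is an \textbf{open quantum subgroup} of $\G$ if it is equipped with a surjective normal $*$-homomorphism $M\to L^\infty(\HH)$ intertwining the coproducts. The central support of this map is the \textbf{support} of $\HH$.
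\end{definition}

\begin{theorem}[Sections 2--4 of~\cite{KKS}]\label{KKS}
The supports of open quantum subgroups are exactly the nonzero central projections $P\in M$ with $\Delta(P)(1\otimes P)=P\otimes P$. They are fixed by $\tau$. The open quantum subgroup $\HH$ with support $P$ is closed, the algebra $Q$ is the weak closure of the slices $(\omega\otimes\id)((P\otimes1)W)$, and
$$L^\infty(\G/\HH)=\{x\in M\mid\Delta(x)(1\otimes P)=x\otimes P\}.$$
The Haar weights of $\HH$ are the restrictions of those of $\G$ to $PM$.
\end{theorem}

A closed quantum subgroup is called open if it arises in this way.

A \textbf{block} of a von Neumann algebra $N$ is a direct summand $zN\cong B(K)$, where $z$ is a minimal central projection. If $N$ is the direct product of its blocks, it is \textbf{atomic}. A continuous one-parameter automorphism group fixes every minimal central projection, since two such projections are equal or orthogonal.

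\begin{definition}\label{Gibbs}
A block $zN\cong B(K)$ of a $\tau$-invariant left coideal $N$ is a \textbf{Gibbs block} if there is an injective positive operator $\rho$ on $K$ with $\Tr(\rho)=1$ and
$$\tau_t(x)=\rho^{-it}x\rho^{it}\qquad(x\in zN,\ t\in\mathbb R).$$
In this case we fix an orthonormal basis $(\kappa_a)$ of $K$ with $\rho\kappa_a=\rho_a\kappa_a$, and denote the associated matrix units by $e_{ab}$.
\end{definition}

We need two facts about conditional expectations. Suppose that a von Neumann subalgebra is invariant under the modular group of a faithful normal positive functional. Then it is the range of a normal conditional expectation, and the modular group restricts to that of the restricted functional~\cite{Takesaki}. The range of a normal conditional expectation defined on $B(K)$ is atomic~\cite{Tomiyama}.

Finally, a \textbf{unitary $2$-cocycle} on a locally compact quantum group $(Q,\delta)$ is a unitary $\Omega\in Q\otimes Q$ with
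\begin{equation}\label{cocycle}
\Omega_{12}(\delta\otimes\id)(\Omega)=\Omega_{23}(\id\otimes\delta)(\Omega).
\end{equation}
Put $\delta_\Omega=\Omega\delta(\,\cdot\,)\Omega^*$.

\begin{theorem}[De Commer]\label{DeCommer}\
\begin{enumerate}
\item For every unitary $2$-cocycle, $(Q,\delta_\Omega)$ is a locally compact quantum group~\cite{DC1}.
\item For $0<q<1$, there is a unitary $2$-cocycle on $L^\infty(SU_q(2))$ whose twist is Woronowicz's noncompact quantum group $\widetilde E_q(2)$~\cite[Theorem 4.5]{DC3}.
\end{enumerate}
\end{theorem}

\section{Blocks of coideals}

Throughout this section, $N$ is a $\tau$-invariant left coideal of $M$. We consider projections $P\in N$ such that
\begin{equation}\label{counit}
\Delta(x)(1\otimes P)=x\otimes P\qquad\text{for all }x\in N.
\end{equation}
Let $P_N$ be the projection onto the common kernel of the set
$$\mathcal S=\{(\omega\otimes\id)(\Delta(x)-x\otimes1)\mid x\in N,\ \omega\in M_*\}.$$
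This set is contained in $N$ and is $\tau$-invariant. Hence $P_N$ belongs to $N$, is fixed by $\tau$, and is the largest projection satisfying~\eqref{counit}.

We identify $L^2\otimes L^2$ with the space $HS(L^2)$ of Hilbert--Schmidt operators through $\xi\otimes\eta\mapsto\theta_{\eta,\hJ\xi}$. If a vector $\zeta$ corresponds to $T$, then
\begin{equation}\label{HS}
(R(a)\otimes b)\zeta\ \text{ corresponds to }\ bTa,\qquad\langle\zeta,\hJ\xi\otimes\eta\rangle=\langle T\xi,\eta\rangle
\end{equation}
for all $a,b\in M$ and $\xi,\eta\in L^2$.

\subsection{The block decomposition}

The aim of this subsection is the following structure theorem.

\begin{theorem}\label{blocks}
Suppose that $P\in N$ is a nonzero projection which is fixed by $\tau$ and satisfies~\eqref{counit}. Then $N=\prod_jB(K_j)$ is a direct product of Gibbs blocks. The matrix units $e_{ab}$ of every block are slices $(\omega\otimes\id)\Delta(P)$ with $\omega\in M_*$, and
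$$[(\omega\otimes\id)\Delta(P)\mid\omega\in M_*]=\bigoplus_j\cK(K_j).$$
In particular, these slices are weakly dense in $N$.
\end{theorem}

Fix such a projection $P$ and put $E=\Delta(P)$. The proof rests on two lemmas.

\begin{lemma}\label{separability}\
\begin{enumerate}
\item For $x\in N\cap D(S)$, we have $(1\otimes x)E=(S(x)\otimes1)E$.
\item We have $R(P)=P$ and $E\in R(N)\otimes N$.
\item If $r\in B(L^2)$ and $(1\otimes r)E=0$, then $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equation~\eqref{counit} can be written as
\begin{equation}\label{counit W}
(1\otimes x)W(1\otimes P)=W(x\otimes P).
\end{equation}
For $\omega\in B(L^2)_*$, put $\omega'=\omega(x\,\cdot\,P)$ and $\omega''=\omega(\,\cdot\,P)$. Then $(\id\otimes\omega')(W)=(\id\otimes\omega'')(W)\,x$. Applying $S$ and using~\eqref{antipode}, we get $(\id\otimes\omega')(W^*)=S(x)(\id\otimes\omega'')(W^*)$. As $\omega$ is arbitrary,
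$$(1\otimes x)W^*(1\otimes P)=(S(x)\otimes1)W^*(1\otimes P).$$
It remains to multiply by $W$ on the right.

(2) Since $\tau$ fixes $P$, we may take $x=P$ in (1). This gives $(R(P)\otimes1)E=P\otimes P$, so $P\leq R(P)$. Applying $R$ gives the reverse inequality. Hence $E=\chi(R\otimes R)(E)$ lies both in $M\otimes N$ and in $R(N)\otimes M$.

(3) Let $p\in\hM'$ be the projection onto $[\hM PL^2]$. We have
$$(1\otimes r)E=0\iff(1\otimes r)W^*(1\otimes P)=0\iff rp=0.$$
The first condition is preserved when $r$ is conjugated by a unitary of $M'$. Therefore $p\in M\cap\hM'=\C$, and so $p=1$.
\end{proof}

\begin{lemma}\label{trace class}
Let $T\in HS(L^2)$ be nonzero, and suppose that
\begin{equation}\label{intertwine}
xT=T\tau_{-i/2}(x)
\end{equation}
for all $x\in N$ which are entire for $\tau$. Then there is a central projection $c\in N$ such that $cT=T$ and $cN$ is a direct product of Gibbs blocks.
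\end{lemma}

\begin{proof}
The entire elements form a weakly dense $*$-subalgebra of $N$. So by~\eqref{intertwine} the range projection $s$ of $T$ belongs to $N'$. The operator $D=TT^*$ is of trace class and has support $s$. Taking adjoints in~\eqref{intertwine} gives $T^*x=\tau_{i/2}(x)T^*$, and hence $Dx=\tau_i(x)D$ for entire $x$.

Let $\xi$ and $\eta$ be eigenvectors of $D$ with eigenvalues $\lambda>0$ and $\mu>0$, and put $f(w)=\langle\tau_w(x)\xi,\eta\rangle$ for $w\in\C$. Then $\mu f(w)=\lambda f(w+i)$. The entire function $(\mu/\lambda)^{iw}f(w)$ thus has period $i$. It is bounded on horizontal strips, so it is constant. Consequently
$$\tau_t(x)s=D^{-it}xD^{it}\quad\text{on }sL^2,$$
first for entire $x$ and then for all $x\in N$.

This shows that $Ns\subseteq B(sL^2)$ is invariant under the modular group of the faithful normal functional $\Tr(D\,\cdot\,)$. By the theorems of Takesaki and Tomiyama, $Ns$ is atomic. Let $c$ be the central support of $s$. Then $cT=T$, the algebra $cN\cong Ns$ is atomic, and $\Tr(D\,\cdot\,)$ is a faithful normal functional on $cN$ with modular group $t\mapsto\tau_{-t}$. On each block of $cN$, its normalized density is an operator $\rho$ as in Definition~\ref{Gibbs}.
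\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
By Lemma~\ref{separability}(1) and~\eqref{HS}, every $T$ in the range of $E$ satisfies~\eqref{intertwine}. Let $1-r$ be the sum of the units of all Gibbs blocks of $N$. Lemma~\ref{trace class} gives $rT=0$ for all such $T$, that is, $(1\otimes r)E=0$. By Lemma~\ref{separability}(3) we get $r=0$, which is the first assertion.

Now fix a block $zN=B(K)$ and write $zL^2=K\otimes L$. Since $S(z)=R(z)$, Lemma~\ref{separability} shows that
$$E_z=(1\otimes z)E=(R(z)\otimes z)E$$
is a nonzero projection in $R(zN)\otimes zN$. This algebra acts on $HS(zL^2)=HS(K)\otimes HS(L)$ as $B(HS(K))\otimes1$. For $T$ in the range of $E_z$, equation~\eqref{intertwine} says that
$$e_{ab}T=(\rho_b/\rho_a)^{1/2}\,Te_{ab}.$$
The case $a=b$ gives $T=\sum_ae_{aa}\otimes T_a$, and the general case shows that $\rho_a^{-1/2}T_a$ does not depend on $a$. So $T\in\rho^{1/2}\otimes HS(L)$. It follows that $E_z$, as an element of $B(HS(K))$, is the rank one projection onto $\rho^{1/2}$. In other words,
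$$E_z=\sum_{a,b}(\rho_a\rho_b)^{1/2}\,R(e_{ba})\otimes e_{ab},$$
where the square partial sums converge in norm in $R(N)\otimes N$.

Thus all slices of $E_z$ lie in $\cK(K)$. As $E=\sum_zE_z$ and every normal functional on $R(N)$ extends normally to $M$, each $e_{ab}$ is a slice of $E$. Finally $\sum_z\|\omega|_{R(zN)}\|\leq\|\omega\|$ for $\omega\in M_*$, so every slice of $E$ lies in the $c_0$-direct sum of the algebras $\cK(K_j)$.
\end{proof}

\subsection{Coideals with a Gibbs block}

We now go in the opposite direction, starting from only one block.

\begin{theorem}\label{one block}
If $N$ has a Gibbs block, then $P_N\neq0$.
\end{theorem}

We first use the block to produce a vector, which will turn out to lie in the range of $\Delta(P_N)$.

\begin{lemma}\label{vector}
If $N$ has a Gibbs block, then there are a nonzero vector $\zeta\in L^2\otimes L^2$ and an operator $m\in N'$ such that
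\begin{equation}\label{pairing}
\langle(S(v)\otimes y)\zeta,\ \hJ\hn^{1/2}\xi\otimes\eta\rangle=\langle myv\xi,\eta\rangle
\end{equation}
for all $v\in D(S)$, $y\in N$, $\xi\in D(\hn^{1/2})$ and $\eta\in L^2$.
\end{lemma}

\begin{proof}
Let $zN=B(K)$ be a Gibbs block and write $zL^2=K\otimes L$. The unitaries $\hn^{it}$ commute with $z$ and with $\rho\otimes1$. On $zL^2$ the one-parameter group $(\rho^{it}\otimes1)\hn^{it}$ commutes with $B(K)\otimes1$. So there is an injective positive self-adjoint operator $\Theta$ on $L$ with
$$\hn^{it}|_{zL^2}=\rho^{-it}\otimes\Theta^{it}.$$
Choose a unit vector $\ell\in D(\Theta^{1/2})$ and put
$$T=\rho^{1/2}\otimes\theta_{\ell,\ell},\qquad m=1\otimes\theta_{\ell,\Theta^{1/2}\ell},$$
both extended by zero on $(1-z)L^2$. Then $m\in N'$, and $T$ is a nonzero Hilbert--Schmidt operator because $\Tr(\rho)=1$. We have $\hn^{1/2}(\kappa_a\otimes\ell)=\rho_a^{-1/2}\kappa_a\otimes\Theta^{1/2}\ell$. Hence for $\xi\in D(\hn^{1/2})$,
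$$T\hn^{1/2}\xi=\sum_a\rho_a^{1/2}\langle\hn^{1/2}\xi,\kappa_a\otimes\ell\rangle\,\kappa_a\otimes\ell=m\xi.$$

Let $\zeta$ be the vector corresponding to $T$. For $v\in D(S)=D(\tau_{-i/2})$ we have $\tau_{-i/2}(v)\hn^{1/2}\subseteq\hn^{1/2}v$. So by~\eqref{HS} the left side of~\eqref{pairing} equals
$$\langle yT\tau_{-i/2}(v)\hn^{1/2}\xi,\eta\rangle=\langle yT\hn^{1/2}v\xi,\eta\rangle=\langle ymv\xi,\eta\rangle.$$
Since $ym=my$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one block}]
Take $\zeta$ and $m$ from Lemma~\ref{vector}. For $\xi\in D(\hn^{1/2})$ and $\eta\in L^2$, define normal functionals on $M\otimes M$ and on $M$ by
$$\phi(Z)=\langle Z\zeta,\hJ\hn^{1/2}\xi\otimes\eta\rangle,\qquad\phi_0(a)=\langle ma\xi,\eta\rangle.$$
Then $\phi(S(v)\otimes y)=\phi_0(yv)$ for $v\in D(S)$ and $y\in N$.

Fix an orthonormal basis of $L^2$, and write $Z^{jk}$ for the matrix entries of an operator $Z$ with respect to its first leg. Let $x\in N$. Then $\Delta(x)^{jk}\in N$, and by~\eqref{antipode},
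$$S(V^{kl})=(V^*)^{kl},\qquad S\big((V(x\otimes1))^{jl}\big)=(V^*(x\otimes1))^{jl}.$$
The sums in a matrix product converge weakly. Using $\Delta(x)V=V(x\otimes1)$, we therefore obtain
\begin{align*}
\phi\big((\Delta(x)_{13}V_{12}^*)^{jl}\big)&=\sum_k\phi\big(S(V^{kl})\otimes\Delta(x)^{jk}\big)=\sum_k\phi_0\big(\Delta(x)^{jk}V^{kl}\big)\\
&=\phi_0\big((V(x\otimes1))^{jl}\big)=\phi\big((V^*(x\otimes1))^{jl}\otimes1\big).
\end{align*}
The vectors $\hJ\hn^{1/2}\xi\otimes\eta$ are total. So $\Delta(x)_{13}V_{12}^*$ and $V_{12}^*(x\otimes1\otimes1)$ agree on $L^2\otimes\zeta$. Since
$$V_{12}\Delta(x)_{13}V_{12}^*=(\Delta\otimes\id)\Delta(x)=(\id\otimes\Delta)\Delta(x),$$
the operator $(\id\otimes\Delta)(\Delta(x)-x\otimes1)$ vanishes on $L^2\otimes\zeta$. Slicing the first leg gives $\Delta(a)\zeta=0$ for all $a\in\mathcal S$. As $\Delta$ is a normal $*$-homomorphism, $\Delta(P_N)$ is the projection onto the common kernel of $\Delta(\mathcal S)$. Hence $\Delta(P_N)\zeta=\zeta\neq0$.
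\end{proof}

\subsection{Open quantum subgroups}

For the coideal of a closed quantum subgroup, the projection $P_N$ has one more property.

\begin{lemma}\label{central}
If $N=L^\infty(\G/\HH)$ for a closed quantum subgroup $\HH$, then $P_N$ is central in $M$.
\end{lemma}

\begin{proof}
We may assume that $P=P_N$ is nonzero. Let
$$\mathcal J=\{c\in M\mid W(c\otimes1)\in M\otimes Q\}.$$
By~\eqref{coduality}, an element $c$ lies in $\mathcal J$ if and only if $W(c\otimes1)$ commutes with $1\otimes R(N)$. This means that $(\Delta(y)-1\otimes y)(c\otimes1)=0$ for all $y\in R(N)$. Applying $\chi(R\otimes R)$ and taking adjoints, we turn this condition into
$$(\Delta(x)-x\otimes1)(1\otimes R(c)^*)=0\qquad(x\in N),$$
that is, into $PR(c)^*=R(c)^*$. As $R(P)=P$ by Lemma~\ref{separability}(2), we get $\mathcal J=PM$.

In particular $W(P\otimes1)\in M\otimes Q$. Applying $\id\otimes\hD$ gives $W_{13}W_{12}(P\otimes1\otimes1)\in M\otimes Q\otimes Q$. Slicing the second leg, we see that $aP\in\mathcal J$ for every $a=(\id\otimes\omega)W$. Hence $MP\subseteq PM$, and $P$ is central.
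\end{proof}

\begin{proof}[Proof of Theorem~\ref{characterization}]
Put $N=L^\infty(\G/\HH)$. The implication (2)$\Rightarrow$(3) is trivial.

(1)$\Rightarrow$(2). By Theorem~\ref{KKS}, the support of $\HH$ belongs to $N$, is fixed by $\tau$ and satisfies~\eqref{counit}. So Theorem~\ref{blocks} applies.

(3)$\Rightarrow$(1). By Theorem~\ref{one block} and Lemma~\ref{central}, $P=P_N$ is a nonzero central projection of $M$. Taking $x=P$ in~\eqref{counit}, we see that $P$ is the support of an open quantum subgroup $\HH_1$. Apply Theorem~\ref{blocks} with the projection $P$, once to $N$ and once to $L^\infty(\G/\HH_1)$. Both algebras are the weak closure of the slices of $\Delta(P)$, so they coincide. By~\eqref{coduality}, $\HH=\HH_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{discrete implies open}]
The algebra has a finite dimensional block. A continuous one-parameter automorphism group of a matrix algebra is implemented by a one-parameter unitary group, so this block is a Gibbs block.
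\end{proof}

For open $\HH$, the norm closure of the slices of $\Delta(P)$ is the algebra proposed in~\cite[Section 6]{KKS} as the definition of $C_0(\G/\HH)$ beyond the regular case. Theorem~\ref{blocks} shows that it is always a $c_0$-direct sum of algebras of compact operators.

\begin{example}
The sign in Definition~\ref{Gibbs} matters. The algebra $L^\infty(SU_q(2)/\mathbb T)$ of the standard Podle\'s sphere is isomorphic to $B(\ell^2)$. On it, $\tau$ agrees with the modular group of the Haar state, because the two differ by right translations by $\mathbb T$. So $\tau_t(x)=\rho^{it}x\rho^{-it}$ with $\rho$ of trace class. Yet $\mathbb T$ is not open, since its support would be a nontrivial central projection of this factor.
\end{example}

\subsection{Finite dimensional blocks}

The next proposition restricts the possible counterexamples to discreteness. Its second part reduces to the case of regular $\G$, which is~\cite[Proposition 6.2]{KKS}.

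\begin{proposition}\label{finite blocks}
Let $\HH$ be an open quantum subgroup of $\G$. Then $\G/\HH$ is discrete in each of the following cases:
\begin{enumerate}
\item the map $t\mapsto\tau_t$ is continuous in norm, for instance $\tau$ is trivial;
\item $\HH$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{characterization}, $N=L^\infty(\G/\HH)$ is a product of Gibbs blocks.

(1) On a Gibbs block we have $\tau_t(e_{ab})=(\rho_b/\rho_a)^{it}e_{ab}$. If the block is infinite dimensional, the ratios $\rho_b/\rho_a$ are unbounded, and $\tau$ is not continuous in norm.

(2) We first show that $\G$ is regular. Put $A=C_0(\G)$, $\widehat A=C_0(\widehat\G)$ and
$$I=\{a\in A\mid a\widehat A\subseteq\cK(L^2)\}.$$
Since $[A\widehat A]=[\widehat AA]$, this is a closed two-sided ideal of $A$. Let $P$ be the support of $\HH$. The left regular representation of $\HH$ is $W(P\otimes P)=(1\otimes P)W(1\otimes P)$, acting on $PL^2\otimes PL^2$. Hence $C_0(\HH)\subseteq A$ and $[P\widehat AP]=C_0(\widehat\HH)$. For $a\in C_0(\HH)$ and $b\in\widehat A$, the operator $abb^*a^*=a(Pbb^*P)a^*$ is compact because $\HH$ is regular. So $I\neq0$.

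For $a\in I$ we have
$$\Delta(a)(A\otimes_{\min}\widehat A)=W^*(1\otimes a)(A\otimes_{\min}\widehat A)\subseteq A\otimes_{\min}\cK(L^2),$$
and therefore $(\omega\otimes\id)\Delta(a)\in I$ for all $\omega\in M_*$. Suppose that $I\neq A$, and let $\pi$ be a nonzero nondegenerate representation of $A$ which vanishes on $I$. Then $(\id\otimes\pi)\Delta(a)=0$ for $a\in I$. But this operator is conjugate to $a\otimes1$ by the unitary $(\id\otimes\pi)V$, contradicting $I\neq0$. Thus $I=A$ and $\G$ is regular.

Now the slices $(\id\otimes\omega)(\Sigma W(1\otimes P))$ are compact. They commute with $N$ by~\eqref{counit W}, and their common kernel is zero. A compact operator in $N'$ vanishes on $zL^2$ for every infinite dimensional block $zN$. So there is no such block.
\end{proof}

\section{An open quantum subgroup with nondiscrete quotient}

In this section we prove Theorem~\ref{main}. Fix $0<q<1$, let $(Q,\delta)$ be $L^\infty(SU_q(2))$ with its coproduct, and let $h$ be its Haar state. Let $\Omega\in Q\otimes Q$ be the cocycle of Theorem~\ref{DeCommer}(2). The only property of $\Omega$ needed for the proof is that $(Q,\delta_\Omega)$ is not compact.

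\subsection{The construction}

Let $g$ be the generator of $\mathbb Z/2\mathbb Z$, and form the free product of von Neumann algebras
$$(F,h)=(Q,h)*(\C[\mathbb Z/2\mathbb Z],\mathrm{tr}).$$
By~\cite{Wang}, $\delta$ extends to a coproduct on $F$ with $\delta(g)=g\otimes g$, and $(F,\delta)$ is a compact quantum group with faithful normal Haar state $h$.

A \textbf{reduced word} is a nonempty product in which the letter $g$ alternates with letters from $Q^\circ=Q\cap\ker h$. Two reduced words are orthogonal with respect to $h$ unless they have the same length and have $g$ in the same positions. Call a reduced word \textbf{elementary} if its letters from $Q^\circ$ are matrix coefficients of nontrivial irreducible representations of $SU_q(2)$. The elementary words and $1$ span a weakly dense subalgebra of $F$.

The $h$-preserving normal conditional expectation $\cE:F\to Q$ vanishes on all reduced words containing $g$. Evaluating on elementary words, we find $(\cE\otimes\id)\delta=\delta\cE=(\id\otimes\cE)\delta$. Since $\Omega\in Q\otimes Q$ and $\cE$ is a $Q$-bimodule map, it follows that
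\begin{equation}\label{expectation}
(\cE\otimes\id)\delta_\Omega=\delta_\Omega\cE=(\id\otimes\cE)\delta_\Omega\qquad\text{on }F.
\end{equation}

The unitary $\Omega$ is also a cocycle on $(F,\delta)$, so $(F,\delta_\Omega)$ is a locally compact quantum group by Theorem~\ref{DeCommer}(1). Let $\G$ be the locally compact quantum group whose dual is $(\hM,\hD)=(F,\chi\delta_\Omega)$. Then $L^2$ is separable, and
$$\delta_\Omega(y)=W(y\otimes1)W^*,\qquad(\id\otimes\delta_\Omega)W=W_{12}W_{13}.$$
The subalgebra $Q\subseteq\hM$ defines a closed quantum subgroup $\HH$ of $\G$.

\begin{lemma}\label{H is open}
The subgroup $\HH$ is open. Its support $P$ and the projection $E=\Delta(P)$ satisfy $(\id\otimes\cE)W=(P\otimes1)W$ and
\begin{equation}\label{E and expectation}
(\id\otimes\id\otimes\cE)(W_{13}W_{23})=E_{12}W_{13}W_{23}=W_{13}W_{23}E_{12}.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=(\id\otimes\cE)W$. By~\eqref{expectation} we have $X_{12}W_{13}=W_{12}X_{13}$, that is, $(W^*X)_{12}=(XW^*)_{13}$. Hence $W^*X=XW^*=P\otimes1$ for some $P\in M$. So $P\otimes1$ commutes with $W$, and $P$ is central. From $\cE^2=\cE$ we get $P^2=P$, so $P$ is a projection. It is nonzero, since the slices $(\omega\otimes\id)X$ are weakly dense in $Q$.

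Applying $\Delta\otimes\id$ to $X=(P\otimes1)W=W(P\otimes1)$ gives~\eqref{E and expectation}. Multiply~\eqref{E and expectation} by $1\otimes P\otimes1$. The left side becomes
$$(\id\otimes\id\otimes\cE)(W_{13}X_{23})=X_{13}X_{23}=(P\otimes P\otimes1)W_{13}W_{23}.$$
Therefore $E(1\otimes P)=P\otimes P$. By Theorem~\ref{KKS}, $P$ is the support of an open quantum subgroup, whose dual algebra is the weak closure $Q$ of the slices of $X$.
\end{proof}

From now on $N=L^\infty(\G/\HH)$. By Theorem~\ref{blocks}, $N$ is atomic and the slices $(\omega\otimes\id)E$ are weakly dense in it. Since $E(1\otimes P)=P\otimes P$, one of the blocks is $PN=\C P$.

\subsection{Projective representations}

In this subsection we build normal representations of $M$ out of projective representations of $SU_q(2)$.

Put $\Omega^{0}=1\otimes1$ and $\Omega^{1}=\Omega$. For $j,k\in\{0,1\}$, we say that a unitary $X\in B(K_X)\otimes F$, with $K_X\neq0$, has \textbf{type} $(j,k)$ if
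$$\Omega^{j}_{23}\,(\id\otimes\delta)(X)\,(\Omega^{k}_{23})^*=X_{12}X_{13}.$$
It is \textbf{over $Q$} if it lies in $B(K_X)\otimes Q$. Its \textbf{coefficients} are the slices $(\omega\otimes\id)X$. If $X$ has type $(j,k)$ and $X'$ has type $(k,l)$, then
$$X\boxtimes X'=X_{13}X'_{23}\in B(K_X\otimes K_{X'})\otimes F$$
has type $(j,l)$. For a normal unital representation $\pi$ of $M$, the unitary $X_\pi=(\pi\otimes\id)W$ has type $(1,1)$. We write $W^\HH$ for the one which belongs to the representation of $M$ on $PL^2$. It is over $Q$, and its coefficients are weakly dense in $Q$.

The second part of the next lemma is due to De Commer~\cite{DC2}. We include a short proof.

\begin{lemma}\label{projective}\
\begin{enumerate}
\item There are unitaries $Y_0$ of type $(1,0)$ and $Z_0$ of type $(0,1)$ over $Q$.
\item If $Y$ has type $(1,0)$ and is over $Q$, then $K_Y$ is infinite dimensional.
\end{enumerate}
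\end{lemma}

\begin{proof}
(1) Let $U$ and $U'$ be the right regular representations of $(Q,\delta)$ and of $(Q,\delta_\Omega)$. Put $Y_0=\Omega U$ and $Z_0=\Omega^*U'$. By~\eqref{cocycle},
\begin{align*}
(Y_0)_{12}(Y_0)_{13}&=\Omega_{12}(\delta\otimes\id)(\Omega)\,U_{12}U_{13}=\Omega_{23}(\id\otimes\delta)(Y_0),\\
(Z_0)_{12}(Z_0)_{13}&=(\delta\otimes\id)(\Omega^*)\Omega_{12}^*\,U'_{12}U'_{13}=(\id\otimes\delta)(Z_0)\Omega_{23}^*.
\end{align*}

(2) Suppose that $Y\in M_n(\C)\otimes Q$ has type $(1,0)$. Define a normal unital completely positive map $\psi:Q\to M_n(\C)$ by $\psi(b)=(\id\otimes h)(Y^*(1\otimes b)Y)$. We have
$$(\id\otimes\delta)(Y^*(1\otimes b)Y)=Y_{13}^*Y_{12}^*\,\delta_\Omega(b)_{23}\,Y_{12}Y_{13}.$$
Applying $h$ to the second leg gives
$$(\psi\otimes\id)\delta_\Omega(b)=Y(\psi(b)\otimes1)Y^*.$$
Let $\omega$ be the composition of $\psi$ with a state of $M_n(\C)$. Then $\Psi=(\omega\otimes\id)\delta_\Omega$ is a normal unital map of finite rank on $Q$. It preserves the weakly dense $C^*$-algebra $A_\Omega$ of the quantum group $(Q,\delta_\Omega)$. A finite dimensional subspace is weakly closed, so
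$$1\in\Psi(Q)=\Psi(A_\Omega)\subseteq A_\Omega.$$
This makes $(Q,\delta_\Omega)$ compact, contrary to the choice of $\Omega$.
\end{proof}

With $U$ as in the proof above, put
$$Y=Y_0\boxtimes U,\qquad Z=Z_0\boxtimes W^\HH.$$
These unitaries are over $Q$ and have types $(1,0)$ and $(0,1)$. The coefficients of each span a weakly dense subspace of $Q$. Indeed, let $y_{jk}$ be the matrix entries of $Y_0$. The weakly closed span of the coefficients of $Y$ contains all the spaces $y_{jk}Q$, and every $b\in Q$ equals $\sum_ky_{jk}(y_{jk}^*b)$. The same argument applies to $Z$.

Let $\mathcal W$ be the set of all unitaries
$$w=g\boxtimes u_1\boxtimes g\boxtimes\cdots\boxtimes u_n\boxtimes g,\qquad n\geq0,$$
where $u_1,\dots,u_n$ are nontrivial irreducible unitary representations of $SU_q(2)$. Put $|w|=n$. Each $w$ is finite dimensional and has type $(0,0)$. Its matrix entries are reduced words which begin and end with $g$ and contain this letter $|w|+1$ times.

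\begin{lemma}\label{normal}
For every $w\in\mathcal W$, there is a normal unital representation $\pi_w$ of $M$ on $K_Y\otimes K_w\otimes K_Z$ with $X_{\pi_w}=Y\boxtimes w\boxtimes Z$.
\end{lemma}

\begin{proof}
This is Fell's absorption argument. The unitary $X=Y\boxtimes w\boxtimes Z_0$ has type $(1,1)$, which means that $W_{23}X_{12}W_{23}^*=X_{12}X_{13}$. Hence
$$X_{13}W_{23}=X_{12}^*W_{23}X_{12}=(\pi\otimes\id)W,$$
where $\pi(a)=X^*(1\otimes a)X$ is a normal representation of $M$ on $K_X\otimes L^2$. The left side commutes with $1\otimes P\otimes1$, so $\pi(M)$ commutes with $1\otimes P$. The restriction $\pi_w$ of $\pi$ to $K_X\otimes PL^2$ satisfies $X_{\pi_w}=X\boxtimes W^\HH$, as required.
\end{proof}

\subsection{The blocks of the homogeneous space}

We restrict the representations $\pi_w$ to $N$. The first step is to see that they reach every block other than $\C P$.

\begin{lemma}\label{exhaustion}
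If $zN$ is a block of $N$ with $z\neq P$, then $\pi_w(z)\neq0$ for some $w\in\mathcal W$.
\end{lemma}

\begin{proof}
By Theorem~\ref{blocks}, there is $\omega\in M_*$ such that $e=(\omega\otimes\id)E$ is a nonzero element of $zN$. Define a normal completely bounded map $\Phi:F\to F$ by
$$\Phi(y)=(\omega\otimes\id)\big(W^*\,(\id\otimes\cE)(W(1\otimes y))\big).$$
By~\eqref{E and expectation},
$$(\id\otimes\Phi)W=(\omega\otimes\id\otimes\id)(W_{23}E_{12})=W(e\otimes1).$$
In particular $\Phi\neq0$, and $\Phi$ vanishes on the coefficients of $X_\pi$ whenever $\pi(z)=0$. Since $Pz=0$, it vanishes on the coefficients of $W^\HH$, hence on $Q$.

Suppose that $\pi_w(z)=0$ for all $w$. By the density of the coefficients of $Y$ and $Z$, the map $\Phi$ then vanishes on $QvQ$ for every coefficient $v$ of every $w\in\mathcal W$. Each elementary word lies in $Q$ or in one of these sets. So $\Phi=0$, which is a contradiction.
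\end{proof}

To compute commutants we use the following general observation.

\begin{lemma}\label{intertwiners}
Let $\pi$ and $\pi'$ be normal unital representations of $M$, and let $c$ be a bounded operator with $c\pi(x)=\pi'(x)c$ for all $x\in N$. Then all coefficients of $X_{\pi'}^*(c\otimes1)X_\pi$ belong to $Q$.
\end{lemma}

\begin{proof}
Passing to the direct sum, we may assume that $\pi'=\pi$. Put
$$y=X_\pi^*(c\otimes1)X_\pi,\qquad p=(\id\otimes\pi)(E)\otimes1,\qquad T=W_{13}(X_\pi)_{23}.$$
By~\eqref{E and expectation}, $pT=Tp$, and the third leg of this operator is in $Q$. Since $E\in M\otimes N$, the projection $p$ commutes with $1\otimes c\otimes1$. Moreover $y_{23}=T^*(1\otimes c\otimes1)T$. Hence the third leg of
$$p\,y_{23}=(pT)^*(1\otimes c\otimes1)(pT)$$
is in $Q$ as well. It follows that $p\,(y-(\id\otimes\cE)y)_{23}=0$. Slicing the first leg, we get
$$(\pi(x)\otimes1)(y-(\id\otimes\cE)y)=0$$
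for all $x=(\omega\otimes\id)E$. These elements are weakly dense in $N$, so we may take $x=1$.
\end{proof}

Freeness is used in the next lemma. We keep the symbols $Y$, $w$ and $Z$ for their amplifications to $B(K_Y\otimes K_w\otimes K_Z)\otimes F$, so that $X_{\pi_w}=YwZ$.

\begin{lemma}\label{freeness}
Let $w,w'\in\mathcal W$, and let $c$ be a bounded operator with $c\pi_w(x)=\pi_{w'}(x)c$ for all $x\in N$. Then $(c\otimes1)Y=Y(c\otimes1)$. If $|w|\neq|w'|$, then $c=0$.
\end{lemma}

\begin{proof}
Put $b=Y^*(c\otimes1)Y$ and $b'=w'^*bw$. The coefficients of $b$ are in $Q$. By Lemma~\ref{intertwiners} so are those of $Z^*b'Z$, and hence those of $b'$. Write $b=b_0\otimes1+b^\circ$ with $b_0=(\id\otimes h)(b)$. Then
\begin{equation}\label{words}
b^\circ w=w'b'-(b_0\otimes1)w.
\end{equation}
Recall that $K_w$ and $K_{w'}$ are finite dimensional. So every coefficient of the left side is a finite linear combination of reduced words beginning with a letter from $Q^\circ$. Every coefficient of the right side is a finite linear combination of reduced words beginning with $g$. By orthogonality, both sides of~\eqref{words} vanish.

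Since $w$ is unitary, we obtain $b^\circ=0$, that is,
$$(c\otimes1)Y=Y(b_0\otimes1).$$
Apply $\id\otimes\delta$ to this identity and multiply by $\Omega_{23}$ on the left. This gives
$$Y_{12}Y_{13}(b_0\otimes1\otimes1)=(c\otimes1\otimes1)Y_{12}Y_{13}=Y_{12}(b_0\otimes1\otimes1)Y_{13}.$$
Hence $(b_0\otimes1)Y=Y(b_0\otimes1)=(c\otimes1)Y$. So $b_0=c$, which proves the first assertion.

The vanishing of the right side of~\eqref{words} now reads $(c\otimes1)w=w'b'$. The reduced words on the left contain $g$ exactly $|w|+1$ times, and those on the right contain it $|w'|+1$ times. If $|w|\neq|w'|$, both sides are therefore zero, and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{H is open} the subgroup $\HH$ is open. We have seen that $N$ is atomic and that $\C P$ is one of its blocks.

Let $zN\cong B(K)$ be any other block. By Lemma~\ref{exhaustion}, there is $w\in\mathcal W$ with $\pi_w(z)\neq0$. So there is a normal unital $*$-homomorphism $\sigma:\pi_w(N)\to B(K)$. By Lemma~\ref{freeness}, $Y$ commutes with $\pi_w(N)'\otimes1$, and hence
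$$Y\in\pi_w(N)\otimes Q.$$
Then $(\sigma\otimes\id)Y\in B(K)\otimes Q$ is a unitary of type $(1,0)$. By Lemma~\ref{projective}(2), $K$ is infinite dimensional.

By Lemma~\ref{freeness} again, the representations $\pi_w|_N$ and $\pi_{w'}|_N$ are disjoint when $|w|\neq|w'|$. As $|w|$ takes every nonnegative integer value, $N$ has infinitely many blocks. Finally $N$ acts on the separable space $L^2$. So there are countably many blocks, and each infinite dimensional one is isomorphic to $B(\ell^2)$.
\end{proof}

\begin{remark}
The quantum group $\G$ constructed above is semi-regular. Indeed, $\HH$ is the dual of $\widetilde E_q(2)$ with the opposite coproduct, so it is semi-regular by~\cite{Baaj}. The proof of Proposition~\ref{finite blocks} shows that $C_0(\HH)\subseteq C_0(\G)$ and $[PC_0(\widehat\G)P]=C_0(\widehat\HH)$. Hence the irreducible $C^*$-algebra $[C_0(\G)C_0(\widehat\G)]$ contains
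$$[C_0(\HH)C_0(\widehat\G)C_0(\HH)]=[C_0(\HH)C_0(\widehat\HH)]\supseteq\cK(PL^2),$$
and therefore contains $\cK(L^2)$. So regularity cannot be weakened to semi-regularity in~\cite[Proposition 6.2]{KKS} or in Proposition~\ref{finite blocks}(2).
\end{remark}

\end{document}
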